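# A short proof that the price of orientation for flows over time is three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arulselvan, Groß and Skutella proved that if an undirected network can ship its total supply $B$ within time $T$, then some orientation of it can ship $B/3$ within the same time, and that this is best possible. We give a shorter proof. One explicit piecewise linear map produces path rates together with prices on edges and terminals. The rates define the orientation, and the prices define a cut that certifies the factor 3. The only result we quote is Brouwer's fixed-point theorem for a box.

## 1. The theorem

### Model

We use the model of [1], but write demands as positive numbers. A *network* is a finite graph, possibly with parallel edges, with capacities $u_e\in[0,\infty]$, transit times $\tau_e\ge 0$ and a time horizon $T$. It has disjoint sets $S^+$ of *sources* and $S^-$ of *sinks*, together called *terminals*. Each terminal $v$ has a finite supply or demand $b_v>0$, and $B=b(S^+)=b(S^-)$. We write $z^+=\max\{z,0\}$ and set $\infty\cdot0=0$.

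In a directed network, a *flow over time* $f$ gives each arc $a$ an integrable inflow rate $f_a(\theta)\in[0,u_a]$ that vanishes outside $[0,T-\tau_a)$. Put $F_a(\theta)=\int_{-\infty}^{\theta}f_a$. The *excess* of a vertex $v$ at time $\theta\in[0,T]$ is
$$\operatorname{ex}(v,\theta)=\sum_{a\text{ into }v}F_a(\theta-\tau_a)-\sum_{a\text{ out of }v}F_a(\theta).$$
It must lie in $[-b_v,0]$ at a source and in $[0,b_v]$ at a sink. At any other vertex it must be nonnegative, and zero at time $T$. The *value* of $f$ is $|f|=\sum_{t\in S^-}\operatorname{ex}(t,T)$.

In an undirected network, the two directions of an edge share its capacity. Formally, an edge $e=vw$ is replaced by an arc $(e',e'')$ with capacity $u_e$ and transit time $\tau_e$. This arc is attached by four connectors $(v,e')$, $(w,e')$, $(e'',v)$, $(e'',w)$ of infinite capacity and zero transit time. An *orientation* instead gives each edge one direction for all time.

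**Theorem** (Arulselvan, Groß and Skutella [1, Theorems 1–3]). *Suppose an undirected network has a flow over time of value $B$. Then some orientation has a flow over time, with the same horizon, of value at least $B/3$. If there is only one source or only one sink, $B/3$ can be replaced by $B/2$. Neither constant can be increased.*

### The previous proof

With one source and one sink, orienting loses nothing; this follows from the work of Ford and Fulkerson [2]. For the general case, the only proof I know is that of [1]. It has four steps.

1. Attach a super-source and a super-sink by auxiliary edges with variable capacities. For each choice of capacities, the Ford–Fulkerson theorem gives a maximum flow over time from a path decomposition of a static minimum-cost flow.
2. Specify a minimum-cost flow algorithm, a decomposition procedure and tie-breaking rules, so that the amount sent through each terminal depends continuously on the capacities.
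3. Apply Brouwer's theorem to a map that rescales the capacities according to these amounts.
4. Compare the resulting flow with a maximum flow in a network from which some terminals have been removed.

Step 2 is delicate, and [1] only sketches it. The amount at a terminal depends on the individual paths of the decomposition, so continuity of the optimal value, or even of the static flow, is not enough.

### What is new

The contribution of this note is the proof in Section 2. We keep from [1] the use of Brouwer's theorem and the three-way count behind the constant. The change is that path rates and prices are themselves the variables of the fixed-point map, which is just an affine map truncated to a box.

Its continuity is evident, so step 2 disappears. The super-terminals, minimum-cost flows, flow decomposition and the Ford–Fulkerson theorem are not needed either, and neither is the duality theorem of linear programming. The orientation comes from exchanging the tails of two paths, and the bound comes from one cut inequality. Like the original, the proof shows existence and does not give a polynomial-time algorithm.

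Two standard devices are borrowed. Obtaining complementarity conditions from a fixed point of a projection is classical in the theory of variational inequalities; see [3, 4]. Lemma 2 is the usual bound by a cut over time [2, 5, 6] (see [7, Section 3]), with terms added for supplies and demands. Both are proved here in the form we need.

## 2. The proof

A *route* is a simple path in the undirected graph, traversed from a source to a sink. It may pass through other terminals. Let $\tau(P)$ be the total transit time of a route $P$, put $T_P=T-\tau(P)$, and let $\mathcal P$ be the finite set of routes with $T_P>0$. We will send flow into each $P\in\mathcal P$ at a constant rate $x_P\ge0$ during $[0,T_P)$. Call $P$ *active* if $x_P>0$.

A *resource* is an edge or a terminal. A route *uses* its edges and its two ends. Each resource $i$ has a load $\ell_i$ and a limit $c_i$:
$$
\begin{aligned}
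\ell_e&=\sum_{P\in\mathcal P\text{ using }e}x_P, & c_e&=u_e &&\text{for an edge }e,\\
\ell_v&=\sum_{P\in\mathcal P\text{ using }v}T_P\,x_P, & c_v&=b_v &&\text{for a terminal }v.
\end{aligned}
$$
Given prices $y_i\ge0$ on the resources, a route $P$ from $s$ to $t$ has
$$\operatorname{cost}(P)=y_s+\sum_{e\in P}(\tau_e+y_e)+y_t .$$

**Lemma 1.** *There are rates $x\ge0$ and prices $y\ge0$ such that:*

- **(a)** *$\ell_i\le c_i$ for every resource $i$, with equality if $y_i>0$;*
- **(b)** *$\operatorname{cost}(P)\ge T$ for every route $P$, with equality if $P$ is active;*
- **(c)** *no two active routes traverse an edge in opposite directions.*

*Proof.* Fix $K$ larger than $T$ and than every $B/T_P$ with $P\in\mathcal P$, and let $0<\varepsilon<K$. On the box given by $x_P\in[0,K]$ and $y_i\in[\varepsilon,K]$, consider the map
$$x_P\mapsto x_P+\bigl(T-\operatorname{cost}(P)\bigr),\qquad y_i\mapsto y_i+(\ell_i-c_i),$$
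where each new coordinate is truncated to its interval. (If $c_i=\infty$, the new $y_i$ is $\varepsilon$.) By Brouwer's theorem, a continuous map from a compact box in $\mathbb R^n$ to itself has a fixed point. At a fixed point $(x,y)$ of our map, a coordinate with positive increment equals $K$, and a coordinate with negative increment equals its lower bound.

Suppose $\ell_i>c_i$. Then $y_i=K>T$, so every $P\in\mathcal P$ using $i$ costs more than $T$ and has $x_P=0$. This gives $\ell_i=0$, a contradiction. Hence $\ell_i\le c_i$, with equality if $y_i>\varepsilon$.

For $P\in\mathcal P$, the limit at its source now gives $T_Px_P\le B$, so $x_P<K$. Hence $\operatorname{cost}(P)\ge T$, with equality if $x_P>0$. A route outside $\mathcal P$ costs at least $\tau(P)\ge T$. This proves (b).

Suppose two active routes traverse an edge $e$ in opposite directions. Delete $e$ from both and exchange their tails. This gives two source-to-sink walks of total cost $2T-2(\tau_e+y_e)$, which is less than $2T$ because $y_e\ge\varepsilon$. Removing cycles from the cheaper walk leaves a route of cost less than $T$, contrary to (b). This proves (c).

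Finally, let $\varepsilon\to0$ along a sequence for which the fixed points converge. The inequalities in (a) and (b) pass to the limit. A coordinate with a positive limit eventually exceeds $\varepsilon$, so the equalities and (c) hold in the limit too. ∎

**Lemma 2.** *Assign a time $\pi(v)\in[0,T]$ to each vertex. Let $X$ be the set of sources with $\pi(s)>0$, and $Y$ the set of sinks with $\pi(t)<T$. In a directed network, every flow over time satisfies*
$$|f|\le b(X)+b(Y)+\sum_{a=(v,w)}u_a\bigl(\pi(w)-\pi(v)-\tau_a\bigr)^+ .$$
*In an undirected network the same holds, with each edge $e=vw$ contributing $u_e\bigl(|\pi(w)-\pi(v)|-\tau_e\bigr)^+$.*

*Proof.* Consider $\operatorname{ex}(v,\pi(v))$. It is zero at a source outside $X$, and at least $-b_v$ at a source in $X$. It equals $\operatorname{ex}(v,T)$ at a sink outside $Y$, and is at least $0\ge\operatorname{ex}(v,T)-b_v$ at a sink in $Y$. Elsewhere it is nonnegative. Therefore
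$$|f|-b(X)-b(Y)\le\sum_v\operatorname{ex}(v,\pi(v))=\sum_{a=(v,w)}\bigl[F_a(\pi(w)-\tau_a)-F_a(\pi(v))\bigr].$$
The directed bound follows from $0\le f_a\le u_a$.

For an undirected edge $e=vw$ with $\pi(v)\le\pi(w)$, put $\pi(e')=\pi(v)$ and $\pi(e'')=\pi(w)$. The four connectors contribute zero, and $(e',e'')$ contributes the stated term. ∎

**Proof of the bounds $B/3$ and $B/2$.** Take $x,y$ from Lemma 1. By (c), some orientation makes every active route a directed path. Send flow into each active route $P$ at rate $x_P$ during $[0,T_P)$, with no waiting on the way. All of it arrives by time $T$, and by (a) it respects the capacities, supplies and demands. Its value is
$$W=\sum_{P\in\mathcal P}T_P\,x_P=\sum_{s\in S^+}\ell_s=\sum_{t\in S^-}\ell_t .$$

Let $d$ be distance in the undirected graph with edge lengths $\tau_e+y_e$, and put
$$\pi(v)=\min\Bigl\{T,\ \min_{s\in S^+}\bigl(y_s+d(s,v)\bigr)\Bigr\}.$$
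Then $|\pi(w)-\pi(v)|\le\tau_e+y_e$ for every edge $e=vw$. Applying Lemma 2 to the undirected flow of value $B$ gives
$$B\le b(X)+b(Y)+\sum_e u_ey_e. \tag{1}$$

Each of the three terms is at most $W$. Indeed, $\pi(s)\le y_s$ at every source, and $\pi(t)\ge T-y_t$ at every sink by (b). So every $v\in X\cup Y$ has a positive price, and $b_v=\ell_v$ by (a). Hence $b(X)\le W$ and $b(Y)\le W$. For the third term, (a) and then (b) give
$$\sum_eu_ey_e=\sum_e\ell_ey_e=\sum_{P\in\mathcal P}x_P\sum_{e\in P}y_e\le\sum_{P\in\mathcal P}x_PT_P=W .$$
Thus $B\le3W$.

If there is only one sink, then either $Y=\emptyset$ and (1) gives $B\le2W$, or $Y=S^-$ and $B=b(Y)\le W$. If there is only one source, argue in the same way with $X$. ∎

*Remark.* Conditions (a) and (b) resemble complementary slackness for the linear program that maximizes $W$ subject to $\ell\le c$. In the dual of that program, however, a route pays $T_P(y_s+y_t)$ for its ends, and exchanging tails need not preserve the total payment. We charge $y_s+y_t$ instead. This choice yields (c), and it is the reason we use a fixed point rather than an optimum.

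## 3. The constants are best possible

We use the example of [1], with two edges contracted and a single parameter $\delta>0$. Lemma 2 reduces its analysis to a table.

There are sources $s_1,s_2,s_3$ and sinks $t_1,t_2,t_3$, all with $b_v=1$, and two further vertices $p,q$. The horizon is $T=1+2\delta$. The edges are as follows.

| edge | $s_1p$ | $ps_2$ | $s_2t_3$ | $pt_3$ | $t_3q$ | $qt_1$ | $qt_2$ | $s_3q$ |
|---|---|---|---|---|---|---|---|---|
| capacity | $1$ | $\infty$ | $1$ | $\infty$ | $\infty$ | $1$ | $\infty$ | $\infty$ |
| transit time | $0$ | $0$ | $0$ | $1$ | $0$ | $0$ | $\delta$ | $1+\delta$ |

The undirected network ships all $B=3$ units. Send flow along $s_1\,p\,s_2\,t_3\,q\,t_1$ at rate $1$ during $[0,1)$. Send flow along each of $s_2\,p\,t_3\,q\,t_2$ and $s_3\,q\,t_3$ at rate $1/\delta$ during $[0,\delta)$. (This remains feasible if $\infty$ is replaced by $1+2/\delta$.)

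Now fix any orientation. Set
$$\pi(s_1)=\pi(s_3)=0,\qquad \pi(q)=1+\delta,\qquad \pi(t_1)=\pi(t_2)=T.$$
In Lemma 2, the edges $s_3q$ and $qt_2$ then contribute nothing, and $qt_1$ contributes at most $\delta$. Choose the remaining three times according to the orientation.

| orientation | $\pi(p)$ | $\pi(s_2)$ | $\pi(t_3)$ | bounds on all other nonzero terms |
|---|---|---|---|---|
| $q\to t_3$ | $0$ | $0$ | $0$ | $b(Y)=1$ |
| $t_3\to q$ and $p\to s_2$ | $2\delta$ | $0$ | $T$ | $2\delta$ from $s_1p$, and $1+2\delta$ from $s_2t_3$ |
| $t_3\to q$ and $s_2\to p$ | $2\delta$ | $T$ | $T$ | $2\delta$ from $s_1p$, and $b(X)=1$ |

So no orientation ships more than $1+5\delta$. Letting $\delta\to0$ shows that $1/3$ cannot be increased.

For a single sink, keep only $s_1,p,s_2,t_3$ and the first four edges, and give $t_3$ demand $2$. The first two routes, stopped at $t_3$, ship $B=2$. The last two rows of the table cover the two directions of $ps_2$ and bound every orientation by $1+4\delta$.

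For a single source, exchange the roles of sources and sinks in this four-vertex network. The reversed routes ship $2$ units. The bound of Lemma 2 is unchanged if we also reverse all arcs and replace $\pi$ by $T-\pi$, so again no orientation ships more than $1+4\delta$. Hence $1/2$ cannot be increased in either case. This completes the proof of the theorem. ∎

## References

1. A. Arulselvan, M. Groß and M. Skutella, *Graph orientation and flows over time*, Networks 66 (2015), 196–209. Extended abstract in ISAAC 2014, 741–752. Theorem numbers and the description of the proof refer to arXiv:1409.3081.
2. L. R. Ford and D. R. Fulkerson, *Flows in Networks*, Princeton University Press, 1962.
3. P. Hartman and G. Stampacchia, *On some non-linear elliptic differential-functional equations*, Acta Mathematica 115 (1966), 271–310.
4. B. C. Eaves, *On the basic theorem of complementarity*, Mathematical Programming 1 (1971), 68–75.
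5. E. J. Anderson, P. Nash and A. B. Philpott, *A class of continuous network flow problems*, Mathematics of Operations Research 7 (1982), 501–514.
6. A. B. Philpott, *Continuous-time flows in networks*, Mathematics of Operations Research 15 (1990), 640–661.
7. M. Skutella, *An introduction to transshipments over time*, arXiv:2312.04991, 2023.
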